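# Every Rota–Baxter operator of nonzero weight is diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Rota–Baxter operator of nonzero weight on a finite-dimensional associative algebra over an algebraically closed field preserves a maximal torus. For $M_n(F)$ this answers a question of Gubarev; the answer was known for $n\le 3$. We then classify, for all $n$ and in characteristic zero, the operators on $M_n(F)$ for which $R(1)$ has distinct eigenvalues. We show that the unrestricted classification problem is wild. Finally, we compute the Rota–Baxter index of semisimple algebras, proving one conjecture of Gubarev and disproving another.

## 1. Introduction

All algebras are associative and finite-dimensional. Unless stated otherwise, the ground field $F$ is algebraically closed, of any characteristic. A *Rota–Baxter operator* (RB-operator) of weight $\lambda$ on an algebra $A$ is a linear map $R\colon A\to A$ with
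$$R(x)R(y)=R\big(R(x)y+xR(y)+\lambda xy\big).$$
A nonzero weight can be rescaled to $1$. RB-operators on $M_n(F)$ correspond bijectively to solutions of the weighted associative Yang–Baxter equation; see [G1, §3.3]. They include all decompositions of $M_n(F)$ into a direct vector-space sum of two subalgebras.

### What was known

The results in this subsection are in characteristic zero.

Gubarev [G1] calls an RB-operator on $M_n(F)$ *diagonal* if some conjugate of it preserves the algebra of diagonal matrices. For nonzero weight he proved that the single matrix $R(1)$ is diagonalizable, and that every operator is diagonal when $n\le3$. He posed two problems [G1, §4.5]:

1. Is there a non-diagonal RB-operator of nonzero weight on $M_n(F)$?
2. Classify the diagonal ones.

Diagonality is the starting point of the classification on $M_3(F)$, begun in [GG] and completed in [G5]. For general $n$, Gubarev [G4] recently classified the operators whose minimal polynomial has the largest possible degree, $2n-1$. Up to the natural symmetries there is one for each weight. He remarks there that the general problem "looks wild".

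The *Rota–Baxter index* $\mathrm{rb}_\lambda(A)$ of a unital algebra is the largest degree of the minimal polynomial of an RB-operator of weight $\lambda$ on $A$. It is known that $\mathrm{rb}_\lambda(M_n(F))=2n-1$ [G1, G2]. For $A=\prod M_{n_i}(F)$, Gubarev conjectured that
$$\mathrm{rb}_0(A)=2\max n_i-1,\qquad \mathrm{rb}_\lambda(A)=\sum n_i+\max n_i-1\quad(\lambda\ne0).\tag{1}$$
See [G1, §5.4] and the table in [G2, §1].

### New results

A *torus* in an algebra is the span of a set of pairwise orthogonal idempotents. If $A/\operatorname{rad}A\cong\prod M_{n_i}(F)$, all maximal tori of $A$ have dimension $\operatorname{rk}A:=\sum n_i$. The maximal tori of $M_n(F)$ are the conjugates of the diagonal subalgebra.

**Theorem A.** *Let $R$ be an RB-operator of nonzero weight on an algebra $A$, not necessarily unital or semisimple. Then $R(D)\subseteq D$ for some maximal torus $D$ of $A$. In particular, every RB-operator of nonzero weight on $M_n(F)$ is diagonal.*

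The same proof gives an analogue of Wielandt's lemma that a finite group $G=G_1G_2$ has a Sylow $p$-subgroup $P=(P\cap G_1)(P\cap G_2)$.

**Theorem B.** *Let $A=A_1+A_2$ be a sum, not necessarily direct, of two subalgebras. Then $A$ has a maximal torus $D$ with*
$$D=(D\cap A_1)+(D\cap A_2),$$
*where $D\cap A_1$ is a maximal torus of $A_1$. In particular, $\operatorname{rk}A\le\operatorname{rk}A_1+\operatorname{rk}A_2$.*

In rank zero this is the finite-dimensional case of Kegel's theorem that a sum of two nilpotent subrings is nilpotent [Ke].

The next theorem addresses the second problem.

**Theorem C.**

1. *Let $\operatorname{char}F=0$. The conjugacy classes of RB-operators of weight $1$ on $M_n(F)$ for which $R(1)$ has $n$ distinct eigenvalues are in bijection with the finite set of Belavin–Drinfeld data defined in §5. The operators are given by formula (4).*
2. *The isomorphism classes of all associative algebras of dimension $n-1$ embed into the set of conjugacy classes of RB-operators of weight $1$ on $M_n(F)$ with $R(1)=0$.*

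The class in part 1 contains the nonzero-weight operators of [G4], and it consists of at least $(n+1)!$ conjugacy classes. In characteristic not $2$, the classification of associative algebras contains that of pairs of matrices under simultaneous similarity [BLS]. So part 2 shows that the second problem, taken in full, is wild.

For the last theorem, define a *balanced packing* of $(n_1,\dots,n_s)$ to be a list of positive integers $m_1,\dots,m_k$ with two properties. Any two of them differ by at most $1$, and they can be distributed into $s$ possibly empty groups whose sums are at most $n_1,\dots,n_s$ respectively. Let $\beta(n_1,\dots,n_s)$ be the maximum of $\sum_j(m_j-1)$ over all balanced packings.

**Theorem D.**

1. *For $\lambda\neq0$ and $A=\prod_{i=1}^sM_{n_i}(F)$,*
$$\mathrm{rb}_\lambda(A)=n_1+\dots+n_s+\beta(n_1,\dots,n_s).$$
2. *Let $F$ be any field of characteristic zero, and let $A=\prod M_{n_i}(\Delta_i)$ with division algebras $\Delta_i$. Then $\mathrm{rb}_0(A)=2\max n_i-1$.*

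Thus the first conjecture in (1) is true, in the general form stated in [G1]. The second is false: $\mathrm{rb}_1(M_n(F)^s)=s(2n-1)$, which exceeds the conjectured value whenever $n,s\ge2$.

### Method

We regard an RB-operator as a rigid object of a matrix problem. The reduction in §2 is a version of Belitskii's algorithm [Be, Se]. The principle that rigid objects have tree-shaped normal forms comes from Ringel's theorem on exceptional modules [Ri]; see also [GKM]. We prove the version we need in full. The new step, in §3, is that such a normal form produces an invariant torus.

## 2. A forest lemma

Let $K=L\oplus J$ be a unital algebra, where $J$ is the radical and $L$ is a semisimple subalgebra containing $1$. Let $M$ be a finite-dimensional unital $K$-bimodule, and write $[k,m]=km-mk$.

An *adapted decomposition* of a sub-bimodule $N\subseteq M$ is a decomposition $N=N_1\oplus\dots\oplus N_s$ into simple $L$-bimodules such that
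$$JN_i+N_iJ\subseteq N_{i+1}\oplus\dots\oplus N_s\quad\text{for all }i.$$

Fix such a decomposition, and let $T$ be a maximal torus of $L$ with primitive idempotents $\tau_a$. For $x=\sum x_i$ with $x_i\in N_i$, call the nonzero elements $\tau_ax_i\tau_b$ the *entries* of $x$. The *graph of $x$* has the $\tau_a$ as vertices, and it has one edge joining $\tau_a$ and $\tau_b$ for each entry $\tau_ax_i\tau_b$. A *forest* is a graph without cycles, where loops and multiple edges count as cycles.

**Lemma 1.** *Suppose that $m\in M$ satisfies $[K,m]=N$, and that $m_0\in m+N$ satisfies $[L,m_0]=0$. Then there are a unit $u\in K$ and a maximal torus $T$ of $L$ such that*
$$umu^{-1}=m_0+x,$$
*where $x\in N$ and the graph of $x$ is a forest.*

*Proof.* For any unit $u$ we have $umu^{-1}=m+[u,m]u^{-1}\in m+N$ and $[K,umu^{-1}]=N$. So we may replace $m$ by a conjugate.

We use induction on $\dim N$, the case $N=0$ being trivial. Put $N'=N_2\oplus\dots\oplus N_s$. This is a sub-bimodule containing $JN+NJ$. For any $m$ as in the statement,
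$$K'=\{k\in K:[k,m]\in N'\}$$
is a unital subalgebra, and $[K',m]=N'$.

*Case 1: $[J,m_0]\not\subseteq N'$.* The map $J\to N/N'$, $j\mapsto[j,m_0]$, is a nonzero homomorphism of $L$-bimodules, so it is surjective. Choose $j\in J$ with $[j,m_0]\equiv m_0-m \pmod{N'}$. Then
$$(1+j)m(1+j)^{-1}\equiv m+[j,m_0]\equiv m_0\pmod{N'}.$$
So we may assume that $m\in m_0+N'$. Then $L\subseteq K'$, and hence $K'=L\oplus(J\cap K')$. The induction hypothesis, applied to $K'$ and $N'=N_2\oplus\dots\oplus N_s$, gives the result.

*Case 2: $[J,m_0]\subseteq N'$.* Let $x_1$ be the component of $m-m_0$ in $N_1$. For $l\in L$ and $j\in J$ we have $[l+j,m]\equiv[l,x_1]\pmod{N'}$. Hence $[L,x_1]=N_1$ and $K'=Z\oplus J$, where $Z=\{l\in L:[l,x_1]=0\}$.

Identify $N_1$ with $\operatorname{Hom}_F(S,S')$ for simple $L$-modules $S,S'$. These modules are not isomorphic, since otherwise $[L,x_1]$ would consist of traceless matrices. Choose decompositions
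$$S=\ker x_1\oplus U,\qquad S'=x_1U\oplus W.$$
Let $\pi_1,\pi_2,\pi_3,\pi_4\in L$ be the projections onto these four spaces, in this order. Let $\pi_5,\pi_6,\dots$ be the identity elements of the other simple factors of $L$. Then
$$Z=L'\oplus\pi_1L\pi_2\oplus\pi_3L\pi_4,$$
where $L'$ consists of the elements of $\bigoplus_p\pi_pL\pi_p$ whose second and third blocks agree under the isomorphism $x_1\colon U\to x_1U$. Thus $K'=L'\oplus J'$, with $L'$ semisimple and with radical $J'=\pi_1L\pi_2\oplus\pi_3L\pi_4\oplus J$.

The algebra $L'$ commutes with every $\pi_p$ and projects onto every block $\pi_pL\pi_p$. Therefore the nonzero spaces $\pi_pN_i\pi_q$ with $i\ge2$ are simple $L'$-bimodules. Order them first by $i$ and then by $q-p$, breaking ties arbitrarily. Multiplication by $J$ on either side increases $i$. Multiplication by $\pi_1L\pi_2\oplus\pi_3L\pi_4$ on either side preserves $i$ and increases $q-p$. So these spaces form an adapted decomposition of $N'$ over $K'$.

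The element $m_0+x_1$ lies in $m+N'$ and commutes with $L'$. By induction there are a unit $u\in K'$ and a maximal torus $T'$ of $L'$ such that $umu^{-1}=m_0+x_1+y$, where the graph of $y$ with respect to the new data is a forest.

Let $T$ be spanned by the nonzero products $\pi_p\tau'$, where $\tau'$ runs over the primitive idempotents of $T'$. This is a maximal torus of $L$. Each $\tau'$ in the identified block splits into the two idempotents $\pi_2\tau'$ and $\pi_3\tau'$. The other $\tau'$ do not split.

The entries of $x_1$ give exactly one edge between the two halves of each split idempotent, so these edges are pairwise disjoint. The entries of $y$ are the same elements for the old data and the new. Contracting the edges of $x_1$ in the graph of $x_1+y$ therefore gives the forest of $y$. Hence the graph of $x_1+y$ is a forest. ∎

## 3. Invariant tori

Theorems A and B are special cases of the following statement.

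**Theorem 2.** *Let $f,g\colon C\to A$ be homomorphisms of algebras, not necessarily unital, such that the linear map $f-g$ is surjective. Then there are maximal tori $T_0\subseteq C$ and $D\subseteq A$ with*
$$g(T_0)\subseteq D\subseteq(f-g)(T_0).$$

*Proof.* Adjoin identity elements to obtain $K=F1\oplus C$ and $B=F1\oplus A$, and extend $f,g$ to unital homomorphisms $K\to B$. Make $B$ a $K$-bimodule by $k\cdot x\cdot k'=f(k)\,x\,g(k')$. Then $A$ is a sub-bimodule, and the hypothesis says that $[K,1]=A$.

*Step 1: an adapted decomposition.* Write $K=L\oplus J$ as in §2, and put $\mathfrak r=\operatorname{rad}B$. By the Wedderburn–Malcev theorem, $\mathfrak r$ has semisimple complements $\Lambda\supseteq f(L)$ and $\Lambda'\supseteq g(L)$ in $B$.

Take a maximal chain of ideals $B\supset A=I_1\supset\dots\supset I_{s+1}=0$. Since $\Lambda\otimes\Lambda'^{\rm op}$ is semisimple, there are decompositions of $(\Lambda,\Lambda')$-bimodules
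$$B=Fm_0\oplus A,\qquad I_i=B_i\oplus I_{i+1},$$
with $m_0\in1+A$. We have $\mathfrak rI_i+I_i\mathfrak r\subseteq I_{i+1}$, so each $B_i$ is a simple $(\Lambda,\Lambda')$-bimodule. Also $[L,m_0]\subseteq Fm_0\cap A=0$.

Regard each simple $B$-module as a $K$-module through $f$. Choose a composition series for it and split this series over $L$. The projections onto the resulting simple $L$-modules give orthogonal idempotents $\pi_1,\pi_2,\dots\in\Lambda$ with sum $1$, commuting with $f(L)$. The same construction for $g$ gives idempotents $\kappa_1,\kappa_2,\dots\in\Lambda'$. Number them so that
$$\pi_pf(J)\pi_q\subseteq\mathfrak r\quad\text{and}\quad\kappa_pg(J)\kappa_q\subseteq\mathfrak r\qquad\text{whenever }p\ge q.$$

The nonzero spaces $\pi_pB_i\kappa_q$ are simple $L$-bimodules. Multiplication by $J$ sends such a space into a sum of spaces that have either larger $i$, or the same $i$ and larger $q-p$. Ordered by $i$ and then by $q-p$, they form an adapted decomposition of $A$.

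*Step 2: the torus.* Apply Lemma 1 with $M=B$, $N=A$ and $m=1$. We obtain a unit $u\in K$ and a maximal torus $T=\bigoplus F\tau_a$ of $L$ such that
$$w:=f(u)g(u)^{-1}=m_0+\sum_\alpha x_\alpha ,$$
where the entries $x_\alpha$ are the edges of a forest. Each entry satisfies
$$x_\alpha=f(\tau_{a(\alpha)})\,x_\alpha\,\kappa_{q(\alpha)}\,g(\tau_{b(\alpha)})$$
for suitable indices $a(\alpha),b(\alpha),q(\alpha)$.

A primitive idempotent of $L$ has rank at most one on a simple $L$-module. Hence the nonzero products $\kappa_qg(\tau_b)$ form a complete set of primitive orthogonal idempotents of $\Lambda'$, and so of $B$. Their span is $F1\oplus D$, where $D$ is a maximal torus of $A$. This span contains $g(T)$.

*Step 3: solving along the forest.* Let $d\in D$. Then $m_0d\in Fm_0\cap A=0$, and $x_\alpha d=d_\alpha x_\alpha$ for some scalars $d_\alpha$. So $wd=\sum_\alpha d_\alpha x_\alpha$. On the other hand, for $t=\sum t_a\tau_a\in T$ we have
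$$f(t)w-wg(t)=\sum_\alpha\big(t_{a(\alpha)}-t_{b(\alpha)}\big)x_\alpha .$$
On a forest, the differences of a function along the edges can be prescribed arbitrarily. So there is $t\in T$ with $f(t)w-wg(t)=wd$. Multiplying by $f(u)^{-1}$ on the left and by $g(u)$ on the right gives
$$(f-g)(u^{-1}tu)=g(u)^{-1}d\,g(u).$$

The maximal torus $u^{-1}Tu$ of $K$ has the form $F1\oplus T_0$, with $T_0$ a maximal torus of $C$. Since $(f-g)(1)=0$, the tori $T_0$ and $g(u)^{-1}Dg(u)$ have the required properties. ∎

**Proof of Theorem A.** Take the weight to be $1$. The RB identity says precisely that
$$\Gamma=\{(x+Rx,\;Rx):x\in A\}\tag{2}$$
is a subalgebra of $A\times A$. In this way, RB-operators of weight $1$ correspond to the subalgebras of $A\times A$ on which $(x,y)\mapsto x-y$ is a bijection onto $A$. This observation is due to Atkinson [At].

Apply Theorem 2 to the first and second projections $f,g\colon\Gamma\to A$. For $d\in D$, the unique preimage $(d+Rd,Rd)$ of $d$ under $f-g$ lies in $T_0$. Hence $Rd\in g(T_0)\subseteq D$. ∎

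**Proof of Theorem B.** Apply Theorem 2 to $C=A_1\times A_2$, with $g(a_1,a_2)=a_1$ and $f(a_1,a_2)=a_2$. A maximal torus of $C$ is a product $T_1\times T_2$ of maximal tori, so $T_1\subseteq D\subseteq T_1+T_2$. It follows that $D=T_1+(D\cap T_2)$. Finally, $D\cap A_1$ is a torus containing $T_1$, so it equals $T_1$. ∎

## 4. The shift relation

From now until the end of §6, $R$ is an RB-operator of weight $1$ on a unital algebra $A$. Let $\Gamma$ be as in (2), and put $K=F(1,1)\oplus\Gamma\subseteq A\times A$. Then $\Gamma$ is an ideal of codimension one in $K$. An element $(x,x)$ lies in $K$ only if $x$ is a scalar.

**Proposition 3.** *There are orthogonal idempotents $\varepsilon_p\in A$ $(p\in\mathbb Z)$ with sum $1$ such that:*

- *$(\varepsilon_{p-1},\varepsilon_p)$ lies in $K$ for all $p$, and it lies in $\Gamma$ exactly when $p\ne0$;*
- *the integers $p$ with $\varepsilon_p\neq0$ form an interval containing $0$ or $-1$;*
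- *$R(1)=\sum p\,\varepsilon_p$.*

*Proof.* Let $D$ be an invariant maximal torus, of dimension $n$. Then $K\cap(D\times D)$ is a torus of dimension $n+1$. Take its primitive idempotents as the vertices of a graph. For each primitive idempotent $e$ of $D$, draw an edge from the vertex having $(0,e)$ as a summand to the vertex having $(e,0)$ as a summand.

The sum of the vertices in a connected component has the form $(x,x)$, so it equals $(1,1)$. Thus the graph is connected. It has $n+1$ vertices and $n$ edges, so it is a tree.

Exactly one vertex lies outside $\Gamma$. Give it height $0$, and let the height increase by $1$ along each directed edge. Let $\varepsilon_p$ be the sum of the idempotents $e$ whose edges start at height $p$. The sum of the vertices of height $p$ is $(\varepsilon_{p-1},\varepsilon_p)$, and the first two assertions follow. The third holds because $\sum_p p\,(\varepsilon_{p-1},\varepsilon_p)$ lies in $\Gamma$ and its two components differ by $1$. ∎

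The description of RB-operators on $F^n$ by rooted trees is due to Gubarev [G3]. Proposition 3 extends his theorem on $R(1)$ and provides a $\mathbb Z$-grading in every characteristic.

Put $A_{pq}=\varepsilon_pA\varepsilon_q$, and write $x\to y$ if $(x,y)\in\Gamma$. A *chain* is a sequence of elements $x_i\in A_{p+i,\,q+i}$, for fixed $p$ and $q$, with $x_i\to x_{i+1}$. We use three properties.

**(P1)** The termwise product of chains $x_i\in A_{p+i,q+i}$ and $y_i\in A_{q+i,q'+i}$ is a chain. This holds because $\Gamma$ is an algebra.

**(P2)** If $z_i\to z_{i+1}$ for all $i$, then $\varepsilon_{p+i}z_i\varepsilon_{q+i}$ is a chain. This holds because $\Gamma$ is an ideal of $K$.

**(P3)** A finite chain that begins and ends with $0$ is identically zero. Indeed, the sum $z$ of its terms satisfies $z\to z$, so $z=0$. The terms lie in different spaces $A_{pq}$, so each of them is zero.

## 5. Classification: proof of Theorem C

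### The data and the operators

A *Belavin–Drinfeld datum* of size $n$ is a triple $(\prec,\sim,r)$ consisting of:

- a total order $\prec$ on $\{1,\dots,n\}$;
- an equivalence relation $\sim$ on $\{0,\dots,n\}$ in which $\{0\}$ and $\{n\}$ are classes, such that for every other class $I$, both $I$ and $I+1$ are intervals for $\prec$ and the map $i\mapsto i+1$ preserves $\prec$ on $I$;
- an element $r\in\{0,\dots,n\}$ such that $\{r\}$ is a class.

Data of this kind occur in Schedler's classification of certain unitary trigonometric solutions of the associative Yang–Baxter equation [Sc]. Here no unitarity or skew-symmetry is assumed.

Say that the matrix unit $e_{i+1,j+1}$ *follows* $e_{ij}$ if
$$1\le i,j\le n-1,\qquad i\sim j,\qquad (i,j)\ne(r,r).\tag{3}$$
This divides the matrix units into maximal *strings*. Call a string *positive* if its members $e_{ij}$ satisfy $i\prec j$ or $i=j>r$, and *negative* otherwise. On a string $x_1,\dots,x_b$ define
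$$R(x_k)=\begin{cases}x_{k+1}+\dots+x_b&\text{if the string is positive,}\\ -(x_1+\dots+x_k)&\text{if it is negative.}\end{cases}\tag{4}$$
The corresponding space (2) is spanned by the pairs $(x_k,x_{k+1})$, together with $(x_b,0)$ for each positive string and $(0,x_1)$ for each negative string.

Below we set $e_{ij}=0$ if an index equals $0$ or $n+1$.

### Each datum gives an RB-operator

The spaces
$$P=\operatorname{span}\{e_{ij}:i\prec j\text{ or }i\sim j\},\qquad Q=\operatorname{span}\{e_{ij}:j\prec i\text{ or }i-1\sim j-1\}$$
are block triangular algebras. Consider the pairs $(x,y)\in P\times Q$ with $x_{ij}=y_{i+1,j+1}$ whenever $i\sim j$ and $1\le i,j\le n-1$. These conditions identify diagonal blocks, so such pairs form an algebra.

This algebra has a basis consisting of:

- the pairs $(e_{ij},e_{i+1,j+1})$ with $i\sim j$ in $\{0,\dots,n\}$;
- the pairs $(e_{ij},0)$ with $i\prec j$ and $i\not\sim j$;
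- the pairs $(0,e_{ij})$ with $j\prec i$ and $i-1\not\sim j-1$.

Since $\{r\}$ is a class, the coefficient of $(e_{rr},e_{r+1,r+1})$ is a character of this algebra. Its kernel is exactly the space (2) of the operator (4). So that operator is an RB-operator.

Formula (4) gives $R(1)=\operatorname{diag}(-r,\,1-r,\,\dots,\,n-1-r)$. If two such operators are conjugate, they therefore have the same $r$, and the conjugating matrix is diagonal. Diagonal conjugation only rescales the matrix units, so the strings and their signs agree. Hence the two data agree.

### Every operator in part 1 arises in this way

Suppose that $R(1)$ has $n$ distinct eigenvalues. By Proposition 3 we may assume that $\varepsilon_{i-1-r}=e_{ii}$ for $1\le i\le n$, where $0\le r\le n$. The idempotents
$$E_v=(e_{vv},e_{v+1,v+1}),\qquad 0\le v\le n,$$
lie in $K$, and all but $E_r$ lie in $\Gamma$. Put
$$K_{uv}=E_uKE_v\subseteq Fe_{uv}\times Fe_{u+1,v+1}.$$
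For $u\neq v$ this space lies in $\Gamma$. Let $f,g$ be the two projections. The map $f-g$ sends $\bigoplus_v K_{vv}$ into the diagonal matrices with one-dimensional kernel, so $K_{vv}=FE_v$ for every $v$.

*The equivalence relation.* Write $u\sim v$ if $\xi\eta=E_u$ and $\eta\xi=E_v$ for some $\xi\in K_{uv}$ and $\eta\in K_{vu}$. This is an equivalence relation, and equivalent idempotents lie in the same ideals of $K$. Considering the ideals $\ker f$, $\ker g$ and $\Gamma$ shows that $\{0\}$, $\{n\}$ and $\{r\}$ are classes.

If $u\sim v$ with $1\le u,v\le n-1$, then $K_{uv}=K_{uv}\eta\xi=F\xi$. Hence
$$K_{uv}=F(e_{uv},\,c_{uv}e_{u+1,v+1}),\qquad c_{uv}\neq0,\qquad c_{uv}c_{vw}=c_{uw}.$$
Write $c_{uv}=c_u/c_v$. Replace $e_{ij}$ by $(t_i/t_j)e_{ij}$, where $t_1=1$ and $t_{u+1}=c_ut_u$. After this diagonal conjugation, all $c_{uv}$ equal $1$.

*A dimension count.* For $u\ne v$, let $\nu(u,v)$ be the number of nonzero matrices among $e_{uv}$ and $e_{u+1,v+1}$. We claim that
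$$\dim K_{uv}+\dim K_{vu}\le\nu(u,v).\tag{5}$$
If $u\sim v$, both sides equal $2$. Suppose that $u\not\sim v$. If $f$ were nonzero on both $K_{uv}$ and $K_{vu}$, then preimages $\xi$ of $e_{uv}$ and $\eta$ of $e_{vu}$ would satisfy $\xi\eta=E_u$ and $\eta\xi=E_v$. So $f$ vanishes on one of the two spaces, and the same holds for $g$. This proves (5).

Summed over all unordered pairs $\{u,v\}$, the right side of (5) gives $2\binom n2=n^2-n$. The left side gives $\dim K-(n+1)=n^2-n$. Hence (5) is always an equality.

For $u\not\sim v$ it follows that $K_{uv}=f(K_{uv})\times g(K_{uv})$. If $u,v\ge1$, exactly one of $e_{uv}\to0$ and $e_{vu}\to0$ holds. If $u,v\le n-1$, exactly one of $0\to e_{u+1,v+1}$ and $0\to e_{v+1,u+1}$ holds.

*The order.* Divide the off-diagonal matrix units into strings by (3). Each string $x_1,\dots,x_b$ is a chain. Call it positive if $x_b\to0$, and negative if $0\to x_1$. By (P3) it cannot be both. By the previous paragraph, exactly one of a string and its transpose is positive, and exactly one is negative. So every string has a sign, and transposition reverses it.

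Put $i\prec j$ if $e_{ij}$ lies in a positive string. Suppose that $i\prec j\prec k$, so that $i\ne k$. By (P1) there is a chain from $e_{ik}=e_{ij}e_{jk}$ to $0$. By (P3), the string of $e_{ik}$ is not negative. Thus $\prec$ is a total order. The shift $i\mapsto i+1$ preserves it on each class, because $e_{ij}$ and $e_{i+1,j+1}$ lie in the same string when $i\sim j$ and $i\ne j$.

We now have $f(K)=P$ and $g(K)=Q$, so these spaces are algebras. If $i\prec j\prec k$ and $i\sim k$, then $e_{ji}=e_{jk}e_{ki}\in P$, which forces $i\sim j$. So each class $I\subseteq\{1,\dots,n-1\}$ is an interval. The same argument in $Q$ shows that $I+1$ is an interval.

Therefore $(\prec,\sim,r)$ is a Belavin–Drinfeld datum, and $R$ is given by (4). This proves part 1. ∎

For $n=2$ there are $6$ data, and for $n=3$ there are $28$. Up to transposition and $R\mapsto-R-\mathrm{id}$, the latter give seven operators. This agrees with cases 1a–1c, 7a–7c and 1-I of [GG, Theorem 3].

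### Wildness

Let $B$ be any algebra of dimension $n-1$, and let $V=F1\oplus B$ be its unital hull. Write $l_b$ for left multiplication by $b\in B$ on $V$. Then
$$\operatorname{End}_F(V)=\{x:x(1)\in F1\}\oplus\{l_b:b\in B\}$$
is a direct sum of two subalgebras. Let $R_B$ be minus the projection onto the second summand. It is an RB-operator of weight $1$ that kills the identity matrix, and its image is isomorphic to $B$.

So if $R_B$ and $R_{B'}$ are conjugate, then $B\cong B'$. Conversely, an isomorphism $B\to B'$ extends to the unital hulls and conjugates $R_B$ to $R_{B'}$. This proves part 2. ∎

## 6. The index in nonzero weight: proof of Theorem D(1)

Let $A=\prod M_{n_i}(F)$, and put $n=\sum n_i$ and $\beta=\beta(n_1,\dots,n_s)$. The ranks of the idempotents $\varepsilon_p$ sum to $n$. Let $d$ be the number of nonzero $\varepsilon_p$.

### From Jordan blocks to chains

The only possible eigenvalues of $R$ are $0$ and $-1$, as is known from [G2]. Indeed, if $Rz=\mu z$ with $\mu\neq0,-1$, then $c^iz\to c^{i+1}z$ for all $i\in\mathbb Z$, where $c=\mu/(1+\mu)$. Properties (P2) and (P3) then give $z=0$.

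So the minimal polynomial of $R$ is $X^a(X+1)^b$. If $a>0$, choose $z$ with $R^az=0\ne R^{a-1}z$, and put $z_i=R^{i-1}(R+\mathrm{id})^{a+1-i}z$. Then $z_1\to\dots\to z_a\to0$ and $z_a\ne0$. By (P2) and (P3) we obtain a chain
$$x_1\to\dots\to x_a\to0\quad\text{with all }x_i\neq0.$$
Replacing $R$ by $-R-\mathrm{id}$ reverses the arrows, so there is likewise a chain
$$0\to y_1\to\dots\to y_b\quad\text{with all }y_j\ne0.$$
In particular $a,b\le d\le n$.

### The upper bound

We may assume that $a,b>0$. Suppose first that both chains lie in $\bigoplus_p A_{pp}$. If some $x_i$ and some $y_j$ lay in the same one-dimensional space $A_{pp}$, we could rescale and splice the two chains, contradicting (P3). So each $A_{pp}$ contains at most $\operatorname{rank}\varepsilon_p$ of their nonzero terms. Hence $a+b\le n$.

Otherwise, after reversing the arrows and passing to the opposite algebra if necessary, we may assume that $x_i\in A_{p+i,\,p+i+k}$ with $k>0$. Put $x_i=0$ for $i>a$, and define
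$$w(i,\ell)=x_ix_{i+k}\cdots x_{i+(\ell-1)k}\qquad(i,\ell\ge1).$$
Let $\ell_i$ be the largest $\ell$ with $w(i,\ell)\neq0$, and put $\ell_i=0$ for $i>a$.

For fixed $\ell$, the elements $w(i,\ell)$ form a chain that is eventually zero. By (P3), $w(i,\ell)=0$ implies $w(i+1,\ell)=0$. Also, removing the first factor of a nonzero product leaves a nonzero product. Hence
$$\ell_i\ge\ell_{i+1},\qquad \ell_{i+k}\ge\ell_i-1.\tag{6}$$
Each difference $\ell_i-\ell_{i+k}$ is therefore $0$ or $1$. Let $\sigma$ be the number of $i\in\{1,\dots,a\}$ for which it is $0$. Summing the differences gives
$$a-\sigma=\ell_1+\dots+\ell_k.\tag{7}$$

If $\ell_i=\ell_{i+k}\geq1$, then $x_i\cdot w(i+k,\ell_{i+k})=0$, although both factors are nonzero. The factors lie in $A\varepsilon$ and $\varepsilon A$, where $\varepsilon=\varepsilon_{p+i+k}$. A nonzero column times a nonzero row is nonzero, so $\varepsilon$ has rank at least $2$. Therefore
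$$d\le n-\sigma.\tag{8}$$

Now consider the indices $i\le k$ with $\ell_i\ge1$. For each of them, choose a simple factor of $A$ in which $w(i,\ell_i)$ is nonzero. The $\ell_i+1$ idempotents $\varepsilon_{p+i+jk}$, for $0\le j\le\ell_i$, are all nonzero in that factor. Different values of $i$ use different idempotents, since their indices differ modulo $k$. By (6), the numbers $\ell_i+1$ differ by at most one. So they form a balanced packing, and $\ell_1+\dots+\ell_k\le\beta$.

Together with (7) and (8), this gives
$$a+b\le(\beta+\sigma)+d\le n+\beta.$$

### The lower bound

Let $m_1,\dots,m_k$ be a balanced packing with sum $m$ and with $m-k=\beta$. The residue classes modulo $k$ in $\{1,\dots,m\}$ have sizes $m_1,\dots,m_k$, in some order.

Let $H\subseteq M_n(F)$ be spanned by all $e_{ii}$ and by the $e_{ij}$ with $i,j\le m$ and $i\equiv j\pmod k$. Then $H\cong\prod M_{m_j}(F)\times F^{n-m}$, which is isomorphic to a block diagonal subalgebra of $A$.

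Consider the pairs $(x,y)\in H\times H$ satisfying
$$x_{mj}=0\ \ (j\ne m),\qquad y_{1j}=0\ \ (\text{all }j),\qquad y_{i+1,j+1}=x_{ij}\ \ (i,j<m,\text{ or }i=j<n).$$
The first two conditions define block triangular algebras, and the third identifies diagonal blocks. So these pairs form an algebra.

This algebra is the space (2) of the operator (4) on $H$ whose strings are the diagonals of $H$, read from top left to bottom right. The strings are positive on and above the main diagonal, and negative below it. The main diagonal has length $n$, and the longest lower diagonal has length $m-k$. So this RB-operator has minimal polynomial $X^n(X+1)^\beta$.

Extend it to $A$ by $0$ on the strictly block upper triangular part and by $-\mathrm{id}$ on the strictly block lower triangular part. This standard triangular-splitting extension is again an RB-operator [G1, §4.1]. Hence $\mathrm{rb}_1(A)\ge n+\beta$. ∎

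For example, on $M_2(F)\times M_2(F)$ the construction gives the minimal polynomial $X^4(X+1)^2$, whereas (1) predicts degree at most $5$.

## 7. The index in weight zero: proof of Theorem D(2)

Here $F$ is any field of characteristic zero, and $R$ has weight $0$.

We first show that *$R=0$ if $A$ is a product of division algebras*. Otherwise the image of $R$ is a nonzero subalgebra without nilpotent elements, so it contains a nonzero idempotent $e=R(x)$. This idempotent is central in $A$. The RB identity gives $e=R(y)$ for $y=2ex$. Applying it again gives $e=R(y)^2=R(2ey)=2e$, a contradiction.

Now let $A=\prod M_{n_i}(\Delta_i)$, and put $n=\max n_i$ and $h=R(1)$. The RB identity gives
$$hR(x)=R(hx)+R^2(x),\qquad R(x)h=R(xh)+R^2(x).$$
So $R$ commutes with $\operatorname{ad}h$, and $[l_h,R^k]=kR^{k+1}$, where $l_h$ is left multiplication by $h$. Taking traces shows that $R$ is nilpotent. The same relation gives $h^k=k!\,R^k(1)$, so $h$ is nilpotent and $h^n=0$.

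Take the commutator of $l_h$ with $R$ repeatedly, $2n-2$ times. Since $l_h^n=0$, only one term survives:
$$(2n-2)!\,R^{2n-1}(x)=(-1)^{n-1}\binom{2n-2}{n-1}\,h^{n-1}R(h^{n-1}x).\tag{9}$$

Put $h$ in Jordan form in each factor. Give the basis vectors of a Jordan block of size $m$ the weights $m-1,m-3,\dots,1-m$. This defines a grading $A=\bigoplus A_j$ with $h\in A_2$, and with $A_j=0$ for $|j|>2n-2$. It is the grading of an $\mathfrak{sl}_2$-triple containing $h$. One checks on each irreducible $\mathfrak{sl}_2$-module the standard formula
$$A_{\ge j}=\sum_{i\ge\max(0,-j)}\ker(\operatorname{ad}h)^{i+1}\cap\operatorname{Im}(\operatorname{ad}h)^{i+j}.$$
So $R$ preserves every $A_{\ge j}$, and it induces an RB-operator $R_0$ on $A_0\cong A_{\ge0}/A_{\ge1}$.

Let $e$ be the sum of the identity elements of those simple factors in which $h^{n-1}\ne0$. In each such factor $h$ is a single Jordan block, so $eA_0$ is a product of division algebras. Since $e$ is central, $x\mapsto eR_0(x)$ is an RB-operator on $eA_0$, and it vanishes by the first paragraph. Thus $eR(eA_{\ge0})\subseteq A_{\ge1}$.

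For every $x\in A$ we have $h^{n-1}x\in eA_{\ge0}$. Therefore
$$h^{n-1}R(h^{n-1}x)\in A_{\ge2n-1}=0,$$
and (9) gives $R^{2n-1}=0$.

For the lower bound, take an RB-operator $P$ of weight zero on $M_n(F)$ with $P^{2n-2}\ne0$; one is given in [G1, §5.4]. Use $P\otimes\mathrm{id}$ on a factor $M_n(F)\otimes\Delta_i$ of $A$, and $0$ on the other factors. ∎

**Remark.** The first paragraph of this section shows that Theorem A fails in weight zero: an operator on $M_n(F)$ with $R(1)\ne0$ preserves no maximal torus. We do not decide whether operators of nonzero weight on $M_n(F)$ are diagonal over every field that is not algebraically closed. By Theorem A, each becomes diagonal after a finite field extension.
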